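\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\dv}{div}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Reaction-diffusion systems with porous medium diffusion:\\
the $L^1$ theory holds up to exponential growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For reaction-diffusion systems which preserve positivity and control the total mass, an a priori $L^1$ bound on the reactions yields a global weak solution. This theorem of M.~Pierre is known for linear diffusion, and for diffusions $\Delta u_i^{m_i}$ with $(N-2)^+/N<m_i<2$.

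We prove it for all exponents $m_i>0$, with data in $L^1$, when the reactions grow at most like $\exp(|u|^\sigma)$ for some $\sigma<1$. This threshold is optimal: for each $\sigma>1$ we construct a system which satisfies the $L^1$ bound and has no weak solution on any time interval. The existence proof rests on an estimate of half a time derivative whose form does not depend on the exponents. It follows that triangular systems with polynomial reactions have global weak solutions for all $L^1$ data and all exponents. We also prove that these solutions are bounded when the initial data are bounded and there is no external source.
\end{abstract}

\section*{Introduction}

Many models in chemistry, combustion and population dynamics take the form
\begin{equation}\tag{S}\label{S}
\left\{\begin{array}{ll}
\p_t u_i-d_i\Delta u_i^{m_i}=f_i(u_1,\dots,u_I)+h_i(t,x) &\text{in }(0,\infty)\times\Omega,\quad i=1,\dots,I,\\[3pt]
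u_i=0 &\text{on }(0,\infty)\times\p\Omega,\\[3pt]
u_i(0,\cdot)=u_i^0\ge0 &\text{in }\Omega\subset\R^N,
\end{array}\right.
\end{equation}
where the reactions $f_i$ keep the densities non-negative and control the total mass. These two properties do not prevent blow-up \cite{PS}, so one looks for weak solutions.

For linear diffusion, the basic tool is Pierre's $L^1$ theorem \cite{P03,P10}: if the reactions are a priori bounded in $L^1$, then a global weak solution exists. The semilinear results of Laamri and Perthame \cite{LP20} on data of low regularity all go through it. Laamri and Pierre \cite{LP17} extended this theorem to $(N-2)^+/N<m_i<2$, and left open whether the bound $2$ is only technical. Thus even the operator $\Delta u^2$ is not covered. The porous medium theorem of \cite{LP20} has to tie the degree of the reactions to the exponents $m_i$.

We show that the answer depends on the growth of the reactions. \emph{The $L^1$ theorem holds for all $m_i>0$ if $|f_i(u)|\le C\exp(|u|^\sigma)$ with $\sigma<1$} (Theorem~\ref{th:main}). In particular it holds for all polynomial reactions. \emph{For every $\sigma>1$ it is false when one exponent is large} (Theorem~\ref{th:counter}).

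The positive result relies on the following lemma. For a function $y$ on $\R^{1+N}$, let $\|y\|$ be its $L^2(\R^{1+N})$ norm and set
\[
\delta_sy(t,x)=y(t+s,x)-y(t,x),\qquad [y]^2=\int_0^\infty\|\delta_sy\|^2\,\frac{ds}{s^2}.
\]
So $[y]$ measures half a time derivative. By Plancherel's formula, $\|\delta_sy\|^2\le|s|\,[y]^2$.

\begin{lemma}[Key estimate]\label{lm:key}
Let $m,d>0$. Let $w$ solve $\p_tw-d\Delta(|w|^{m-1}w)=F$ in $Q_T=(0,T)\times\Omega$, with zero boundary values and bounded data $w^0$, $F$. Extend $w$ by zero outside $Q_T$, and set $\cM=\|w^0\|_{L^1(\Omega)}+\|F\|_{L^1(Q_T)}$. There is $C=C(m,d,T)$ such that, for every $K>0$:
\begin{enumerate}
\item[(i)] $\|\delta_s\min(w^+,K)\|^2\le CK\cM\,|s|$ for all $s\in\R$;
\item[(ii)] there is a function $y\ge0$ on $\R^{1+N}$, with $y\ge1$ a.e.\ on $\{w\ge K\}$, such that
\[
\|y\|^2+[y]^2\le C\,\frac{\cM}{K},\qquad \|\nabla y\|^2\le C\,\frac{\cM}{K^m}.
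\]
\end{enumerate}
\end{lemma}

This should be compared with the usual truncation method, in which the set $\{w\ge K\}$ is cut off by a function $\beta(w/K)$. The time derivative of this function contains a flux whose $L^2$ norm is of order $K^{(m-2)/2}$, and this is small only for $m<2$. Its gradient is of order $K^{-m/2}$. Half a time derivative sees only the product of these two quantities, from which $m$ disappears. The price is a logarithmic loss, which is affordable below exponential growth.

Section~\ref{sec:setting} gives the assumptions, the known results and two examples. The $L^1$ theorem is proved in Section~\ref{sec:main} and applied in Section~\ref{sec:appl}. Section~\ref{sec:counter} contains the counterexample. Lemma~\ref{lm:key} is proved in Appendix~\ref{ap:key}, and two auxiliary lemmas in Appendix~\ref{ap:aux}.

\section{Assumptions, overview and two examples}\label{sec:setting}

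\subsection{Assumptions}

The domain $\Omega$ is smooth and bounded. We write $\vp_i(s)=d_i|s|^{m_i-1}s$, with $d_i,m_i>0$, and $|r|=\max_ir_i$ for $r\in[0,\infty)^I$. The data are non-negative, with $u_i^0\in L^1(\Omega)$ and $h_i\in L^1(Q_T)$ for all $T$. The $f_i$ are locally Lipschitz on $[0,\infty)^I$. We use the following conditions.
\begin{itemize}
\item[\bf(P)] $f_i(r)\ge0$ whenever $r_i=0$.
\item[\bf(M)] There are $a_1,\dots,a_I,C_0>0$ such that $\sum_ia_if_i(r)\le C_0\big(1+\sum_ia_ir_i\big)$.
\item[\bf(G)] There are $\sigma\in(0,1)$ and $C>0$ such that $|f_i(r)|\le C\exp(|r|^\sigma)$.
\end{itemize}

We need some standard facts on the scalar Dirichlet problem $\p_tw-\Delta\vp(w)=F$, $w(0)=w^0$, with $\vp(s)=d|s|^{m-1}s$. See \cite{Vaz}, and also \cite{AL} for the chain rule and \cite{Otto,Car} for \eqref{kato}.

\smallskip
\noindent(a) For $w^0\in L^1(\Omega)$ and $F\in L^1(Q_T)$ there is a semigroup solution $w=\cS(w^0,F)\in C([0,T];L^1(\Omega))$. The map $\cS$ preserves order, and $\sup_t\|w_1-w_2\|_{L^1}\le\|w_1^0-w_2^0\|_{L^1}+\|F_1-F_2\|_{L^1}$. Moreover $\vp(w)\in L^1(Q_T)$ and
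\begin{equation}\label{veryweak}
-\int_{Q_T}\big(w\,\p_t\psi+\vp(w)\Delta\psi\big)=\int_\Omega w^0\psi(0)+\int_{Q_T}F\psi
\end{equation}
for all $\psi\in C^2(\overline{Q_T})$ which vanish on $\p\Omega$ and at $t=T$.

\smallskip
\noindent(b) If the data are bounded, then $|w(t)|\le\|w^0\|_\infty+t\|F\|_\infty$ and $\vp(w)\in L^2(0,T;H^1_0(\Omega))$. The equation may then be tested with $b(\vp(w))\zeta$, using the chain rule in time. Here $b$ is Lipschitz, $b(0)=0$, and $\zeta$ is smooth on $\overline{Q_T}$.

\smallskip
\noindent(c) Two solutions with bounded data satisfy Kato's inequality: for $0\le\zeta\in H^1(Q_T)$ with $\zeta(T)=0$,
\begin{equation}\label{kato}
\int_{Q_T}\Big(-(w_1-w_2)^+\p_t\zeta+\nabla\big(\vp(w_1)-\vp(w_2)\big)^+\!\cdot\nabla\zeta\Big)\le\int_\Omega(w_1^0-w_2^0)^+\zeta(0)+\int_{Q_T}(F_1-F_2)^+\zeta .
\end{equation}

Two consequences of (b) will be used. The choice $b(y)=\min(y^+,\vp(K))$, $\zeta=1$ gives
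\begin{equation}\label{level}
\int_{\{0<w<K\}}|\nabla\vp(w)|^2\le\vp(K)\big(\|w^0\|_{L^1}+\|F\|_{L^1}\big).
\end{equation}
If $w\ge0$, and $F\ge0$ on $\{w=0\}$, the choice $b(y)=\min(y^+/\eps,1)$ with $\eps\to0$ gives
\begin{equation}\label{mass}
\int_\Omega w(t_2)\chi\le\int_\Omega w(t_1)\chi+\int_{t_1}^{t_2}\!\!\int_\Omega\big(\vp(w)\Delta\chi+F\chi\big)\qquad\text{for }0\le\chi\in C^2(\overline\Omega).
\end{equation}

\begin{definition}
A \emph{weak solution} of \eqref{S} on $(0,T)$ is a non-negative $u=(u_1,\dots,u_I)$ such that $f_i(u)\in L^1(Q_T)$ and $u_i=\cS_i(u_i^0,f_i(u)+h_i)$ for all $i$, where $\cS_i$ is associated with $\vp_i$. It is \emph{global} if this holds for all $T$.
\end{definition}

For $m_i=1$ this is Duhamel's formula. For $m_i>1$ it implies the very weak formulation used in \cite{LP20}, by \eqref{veryweak} and the gradient estimates of \cite{Luk}.

As in \cite{P10,LP17}, let $u^n$ solve \eqref{S} with $u_i^0$, $h_i$ and $f_i$ replaced by
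\[
u_i^{0,n}=\min(u_i^0,n),\qquad h_i^n=\min(h_i,n),\qquad f_i^n=\frac{f_i}{1+\frac1n\sum_j|f_j|}.
\]
The contraction principle in $C([0,T];L^1)$ gives a global solution $u^n$. It is bounded on each $Q_T$, and non-negative by (P). The functions $f_i^n$ satisfy (P), (M) and (G) with the same constants as the $f_i$. We say that the \emph{a priori $L^1$ estimate} holds if
\begin{equation}\tag{$L^1$}\label{L1}
\sup_n\int_{Q_T}|f_i^n(u^n)|<\infty\qquad\text{for all $i$ and all $T>0$.}
\end{equation}

\subsection{Overview}

With linear diffusion, global classical solutions are known for triangular systems with polynomial growth \cite{HMP,Mor}, and for quadratic systems, see \cite{FMT,BDD} and the references there. Renormalized solutions exist under an entropy inequality \cite{Fis}. Data in $L^1$ are treated in \cite{P03,PR,LP20}.

With nonlinear diffusion, the two results closest to ours are the following.

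\begin{theorem}[Laamri--Pierre \cite{LP17}]
Assume {\rm(P)}, {\rm(M)}, \eqref{L1} and $(N-2)^+/N<m_i<2$ for all $i$. Then \eqref{S} has a global weak solution.
\end{theorem}

\begin{theorem}[Laamri--Perthame \cite{LP20}]\label{th:LP}
Assume $m_i>1$, $h_i=0$, {\rm(P)}, $\sum_ia_if_i\le0$, and $|f_i(r)|\le C\big(1+\sum_jr_j^{m_j+1-\eps}\big)$ for some $\eps>0$. Then \eqref{S} has a global very weak solution for all non-negative data in $L^1(\Omega)\cap H^{-1}(\Omega)$.
\end{theorem}

The second theorem was proved in \cite{LP17} for $L^2$ data. Its growth assumption makes the reactions uniformly integrable, so that no $L^1$ theorem is needed. Bounded solutions are obtained in \cite{FLT} when the $m_i$ are large compared with the degree of the reactions. Renormalized solutions under an entropy inequality are studied in \cite{FFKT}. We know of no earlier version of the $L^1$ theorem which allows an exponent $m_i\ge2$.

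\subsection{Two examples}

$\bullet$ \textbf{Autocatalysis.} For $\alpha,\beta\ge1$, consider
\begin{equation}\label{ex1}
\p_tu-d_1\Delta u^{m_1}=-u^\alpha v^\beta,\qquad \p_tv-d_2\Delta v^{m_2}=u^\alpha v^\beta .
\end{equation}
Here \eqref{L1} is immediate. Yet, for $m_2\ge2$ and large $\beta$, neither theorem above applies.

\smallskip
\noindent$\bullet$ \textbf{A reversible reaction.} The reaction $\sum_i\alpha_iU_i\rightleftharpoons\sum_i\beta_iU_i$ gives
\begin{equation}\label{ex2}
f_i(r)=(\beta_i-\alpha_i)\big(r^\alpha-r^\beta\big),\qquad r^\alpha=\prod_jr_j^{\alpha_j}.
\end{equation}
We assume that $\alpha_j,\beta_j\in\{0\}\cup[1,\infty)$ and that $\beta-\alpha$ has entries of both signs, so that (P) and (M) hold. Theorem~\ref{th:LP} requires both $\sum_j\alpha_j/(m_j+1)<1$ and $\sum_j\beta_j/(m_j+1)<1$.

\subsection{Summary of the results}

All the existence results below hold in every dimension and for all $m_i>0$.
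\begin{enumerate}
\item Under (P), (M) and (G), the estimate \eqref{L1} gives a global weak solution (Theorem~\ref{th:main}).
\item System \eqref{ex1}, like every triangular system with polynomial reactions, has global weak solutions for $L^1$ data and bounded solutions for bounded data (Theorems~\ref{th:weak} and~\ref{th:bounded}).
\item Theorem~\ref{th:LP} holds with $\eps=0$. For \eqref{ex2}, one of the two inequalities is enough, and it need not be strict (Theorem~\ref{th:weak}).
\item Condition (G) cannot be relaxed to any $\sigma>1$ (Theorem~\ref{th:counter}).
\end{enumerate}

\section{The $L^1$ theorem for all exponents}\label{sec:main}

\begin{theorem}\label{th:main}
Let $m_1,\dots,m_I>0$ be arbitrary. Assume {\rm(P)}, {\rm(M)}, {\rm(G)} and \eqref{L1}. Then a subsequence of $(u^n)$ converges a.e.\ to a global weak solution of \eqref{S}.
\end{theorem}

We keep the strategy of \cite{P03}: first show that the limit is a supersolution, then conclude by mass control. The new part is the cut-off of the second step and its use in the third.

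\begin{proof}
Fix $T>0$. By \eqref{L1}, Lemma~\ref{lm:key} and \eqref{level} apply to each $u_i^n$ with $\cM$ bounded independently of $n$. Functions on $Q_T$ are extended by zero to $\R^{1+N}$.

\medskip
\noindent$\bullet$ \emph{First step: compactness.} Fix $K>0$. By \eqref{level}, $\vp_i(\min(u_i^n,K))$ is bounded in $L^2(\R;H^1(\R^N))$. Since $\vp_i^{-1}$ is uniformly continuous on $[0,\vp_i(K)]$, the space translates of $\min(u_i^n,K)$ are equicontinuous in $L^2$. The time translates are equicontinuous by Lemma~\ref{lm:key}(i). So this sequence is relatively compact in $L^2$.

A diagonal argument in $K$ and $T$ gives a subsequence with $u^n\to u$ a.e.\ in $(0,\infty)\times\Omega$. By Fatou's lemma, $u_i\in L^1(Q_T)$ and $f_i(u)\in L^1(Q_T)$. We may therefore define
\[
\underline u_i=\cS_i\big(u_i^0,\,f_i(u)+h_i\big),
\]
and we have to prove that $u_i=\underline u_i$.

\medskip
\noindent$\bullet$ \emph{Second step: a cut-off for the large values.} Set $\|\eta\|_*=\int_0^\infty\|\delta_s\eta\|\,s^{-3/2}ds$. We claim that for all integers $k_0,n\ge1$ there is $\eta\in H^1(\R^{1+N})$, with $0\le\eta\le1$, such that
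\begin{equation}\label{cutoff}
\|\eta\|+\|\nabla\eta\|+\|\eta\|_*+\int_{\{|u^n|\ge2^{k_0}\}}|f_i^n(u^n)|\,(1-\eta)\le\omega(k_0)\qquad\text{for all }i,
\end{equation}
where $\omega$ does not depend on $n$ and $\omega(k_0)\to0$ as $k_0\to\infty$.

Apply Lemma~\ref{lm:key}(ii) to each $u_j^n$ with $K=2^k$, and add the $I$ functions obtained. This gives $y_k\ge0$ with $y_k\ge1$ on $\{|u^n|\ge2^k\}$ and
\[
\|y_k\|+[y_k]\le C2^{-k/2},\qquad\|\nabla y_k\|\le C2^{-k\underline m/2},\qquad \underline m=\min_jm_j .
\]
We average $y_k$ in time, on a scale fixed by the size of the reactions:
\[
\tilde y_k(t,x)=\frac1{\tau_k}\int_0^{\tau_k}y_k(t+s,x)\,ds,\qquad \tau_k=\exp\big(-2^{(k+1)\sigma}\big).
\]
Since $\p_t\tilde y_k=\tau_k^{-1}\delta_{\tau_k}y_k$, we have $\tilde y_k\in H^1(\R^{1+N})$ and
\[
\|\tilde y_k-y_k\|^2\le\tau_k[y_k]^2,\qquad \|\delta_s\tilde y_k\|\le\min\big(s\,\tau_k^{-1/2}[y_k],\ \|\delta_sy_k\|\big).
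\]
Split the integral $\|\tilde y_k\|_*$ at $s=\tau_k$ and $s=1$, and use the Cauchy--Schwarz inequality on the middle part. We find
\begin{equation}\label{logloss}
\|\tilde y_k\|_*\le\Big(2+\sqrt{\log(1/\tau_k)}\Big)[y_k]+4\|y_k\|\le C\,2^{-k(1-\sigma)/2}.
\end{equation}
Now define
\[
\eta=\min\Big(1,\ 2\sum_k\tilde y_k\Big),
\]
where the sum runs over the finitely many $k\ge k_0$ with $2^k\le\sup_{Q_T}|u^n|$. Taking the minimum with $1$ increases none of the three norms in \eqref{cutoff}. Their sum is thus at most $C\sum_{k\ge k_0}\big(2^{-k(1-\sigma)/2}+2^{-k\underline m/2}\big)$.

On $S_k=\{2^k\le|u^n|<2^{k+1}\}$ we have $|f_i^n(u^n)|\le C/\tau_k$ by (G). At a point of $S_k$ where $\eta<1$, we have $\tilde y_k<1/2$ and $y_k\ge1$. Hence
\[
\int_{S_k}|f_i^n(u^n)|(1-\eta)\le\frac{C}{\tau_k}\,4\|\tilde y_k-y_k\|^2\le C2^{-k}.
\]
Summing over $k\ge k_0$ proves \eqref{cutoff}.

\medskip
\noindent$\bullet$ \emph{Third step: $u_i\ge\underline u_i$.} Let $w=\cS_i(w^0,F)$ with bounded data, and take $K>\|w\|_\infty$. Set
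\[
D=(w-u_i^n)^+=\big(\min(w^+,K)-\min(u_i^n,K)\big)^+,\qquad E=\big(\vp_i(w)-\vp_i(u_i^n)\big)^+,\qquad\Theta=(T-t)D .
\]
The gradient of $E$ vanishes where $u_i^n\ge K$. By \eqref{level} and Lemma~\ref{lm:key}(i),
\[
\|D\|+\|\nabla E\|\le C_w,\qquad\|\delta_s\Theta\|\le C_w|s|^{1/2},
\]
where $C_w$ depends on $w$ but not on $n$ or $k_0$. We apply \eqref{kato} to $w$ and $u_i^n$ with $\zeta=(T-t)(1-\eta)$:
\begin{multline*}
\int_{Q_T}D\le\int_{Q_T}\Big(D\eta-\Theta\,\p_t\eta+(T-t)\nabla E\cdot\nabla\eta\Big)\\
+T\|w^0-u_i^{0,n}\|_{L^1}+T\int_{Q_T}\big|F-f_i^n(u^n)-h_i^n\big|(1-\eta).
\end{multline*}
By Lemma~\ref{lm:pair}, $|\int\Theta\,\p_t\eta|\le C_w\|\eta\|_*$. So the first integral on the right is at most $C\,C_w\,\omega(k_0)$. By \eqref{cutoff}, the last integral is at most
\[
\|F-f_i(u)-h_i^n\|_{L^1}+\int_{\{|u^n|<2^{k_0}\}}|f_i^n(u^n)-f_i(u)|+\int_{\{|u^n|\ge2^{k_0}\}}|f_i(u)|+\omega(k_0).
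\]
The second term tends to $0$ as $n\to\infty$, by dominated convergence. The third tends to $0$ as $k_0\to\infty$, uniformly in $n$, because its domain has measure at most $C2^{-k_0}$. Letting $n\to\infty$ and then $k_0\to\infty$, we obtain
\[
\int_{Q_T}(w-u_i)^+\le T\big(\|w^0-u_i^0\|_{L^1}+\|F-f_i(u)-h_i\|_{L^1}\big).
\]
Finally let $(w^0,F)\to(u_i^0,f_i(u)+h_i)$ in $L^1$. Then $w\to\underline u_i$ in $L^1(Q_T)$, so $\underline u_i\le u_i$.

\medskip
\noindent$\bullet$ \emph{Fourth step: mass control.} Write $U=\sum_ia_iu_i$, $V=\sum_ia_i\vp_i(u_i)$ and $H=\sum_ia_ih_i$, and use the same notation for $u^n$ and $\underline u$. Let $\theta>0$ solve $-\Delta\theta=1$ in $\Omega$, $\theta=0$ on $\p\Omega$. Put $p(t)=e^{C_0(T-t)}-1$. Formula \eqref{veryweak} with $\psi=p\,\theta$ gives
\[
\int_{Q_T}\Big(C_0\theta U^n+pV^n+p\,\theta\Big[C_0(1+U^n)-\sum_ia_if_i^n(u^n)\Big]\Big)=p(0)\int_\Omega\theta U^{0,n}+\int_{Q_T}p\,\theta\,(C_0+H^n).
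\]
By (M), the three terms on the left are non-negative. By Fatou's lemma, the same relation holds in the limit with $\le$ in place of $=$. On the other hand, \eqref{veryweak} for $\underline u$ gives this relation with equality, with $\underline U,\underline V$ in place of $U,V$, and with the same reactions $f_i(u)$. Subtracting,
\[
\int_{Q_T}\Big(C_0(1+p)\,\theta\,(U-\underline U)+p\,(V-\underline V)\Big)\le0 .
\]
Since $u_i\ge\underline u_i$ for every $i$, this forces $u=\underline u$.
\end{proof}

\section{Applications}\label{sec:appl}

We consider reactions for which there are constants $c_{ij}\ge0$ and $C_1>0$ such that
\begin{equation}\tag{T}\label{T}
f_i(r)+\sum_{j<i}c_{ij}f_j(r)\le C_1\,\rho_i(r),\qquad i=1,\dots,I,
\end{equation}
for given functions $\rho_i\ge0$. The $f_i^n$ then satisfy \eqref{T} too. The system is called \emph{triangular} if one can take $\rho_i=1+r_1+\dots+r_i$.

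\subsection{Weak solutions for data of low regularity}

\begin{theorem}\label{th:weak}
Let $m_1,\dots,m_I>0$, and assume {\rm(P)} and {\rm(G)}.
\begin{enumerate}
\item[1)] If \eqref{T} holds with $\rho_i=1+|r|$, then \eqref{S} has a global weak solution for all non-negative $L^1$ data.
\item[2)] If {\rm(M)} holds, $h_i=0$, and \eqref{T} holds with $\rho_i=1+\sum_jr_j^{m_j+1}$, then \eqref{S} has a global weak solution for all non-negative $u_i^0\in L^1(\Omega)\cap H^{-1}(\Omega)$. It satisfies $u_i\in L^{m_i+1}(Q_T)$ for all $T$.
\end{enumerate}
\end{theorem}

\begin{proof}
Inequality \eqref{mass} with $\chi=1$ and condition \eqref{T} give
\[
\int_{Q_T}(f_i^n)^-\le\int_{Q_T}(f_i^n)^++\|u_i^0\|_{L^1}+\|h_i\|_{L^1},\qquad (f_i^n)^+\le C_1\rho_i(u^n)+\sum_{j<i}c_{ij}(f_j^n)^- .
\]
By induction on $i$, \eqref{L1} holds as soon as the $\rho_i(u^n)$ are bounded in $L^1(Q_T)$.

In case 1), adding the inequalities \eqref{T} gives (M). Then \eqref{mass} and Gronwall's lemma bound $u^n$ in $L^\infty(0,T;L^1(\Omega))$.

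In case 2) we use the Dirichlet form of the key estimate of \cite{LP20}. With $U^n$, $V^n$ as above and $W^n=(-\Delta)^{-1}U^n\ge0$,
\[
\frac12\frac{d}{dt}\|U^n\|_{H^{-1}}^2+\int_\Omega U^nV^n\le C_0\int_\Omega W^n(1+U^n)\le C\big(1+\|U^n\|_{H^{-1}}^2\big).
\]
Since the Green function is positive, $\|U^{0,n}\|_{H^{-1}}\le\|U^0\|_{H^{-1}}$. Hence $u_j^n$ is bounded in $L^{m_j+1}(Q_T)$.

In both cases Theorem~\ref{th:main} applies.
\end{proof}

Case 2) with $c_{ij}=0$ contains Theorem~\ref{th:LP} with $\eps=0$. It also covers the reaction \eqref{ex2} when $\sum_j\beta_j/(m_j+1)\le1$, whatever $\alpha$ is. Indeed, $r^\beta\le C(1+\sum_jr_j^{m_j+1})$ by Young's inequality. Number the species so that $\beta_1<\alpha_1$. If $\beta_i\le\alpha_i$, then $f_i\le Cr^\beta$. If $\beta_i>\alpha_i$, then $f_i+c_{i1}f_1=0$ for some $c_{i1}>0$. The roles of $\alpha$ and $\beta$ can of course be exchanged.

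\subsection{Bounded solutions of triangular systems}

For linear diffusion, the next theorem goes back to \cite{HMP,Mor}, where it is proved by $L^p$ duality. We use instead a potential estimate, in the spirit of \cite{BDG}, in which the size of the reactions enters only through its logarithm.

\begin{theorem}\label{th:bounded}
Let $m_1,\dots,m_I>0$ and $h_i=0$. Assume {\rm(P)}, that the system is triangular, and that $|f_i(r)|\le C(1+|r|)^p$ for some $p\ge 1$. If $u^0\in L^\infty(\Omega)$, then \eqref{S} has a unique global weak solution which is bounded on every $Q_T$.
\end{theorem}

\begin{proof}
Uniqueness follows from the $L^1$ contraction and Gronwall's lemma. For existence, by Theorem~\ref{th:weak}, it suffices to bound $u^n$ uniformly in $n$. We do so on $Q_T$ with $T=1/(4C_1)$, in terms of $\|u^0\|_\infty$. The argument can then be repeated on the following time intervals.

We drop the index $n$, and set $M=3+\sup_{Q_T}|u|$ and $L=\log M$. We prove by induction on $i$ that there are $C,\kappa$, independent of $n$, such that
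\begin{equation}\label{induction}
\sup_{Q_T}u_i\le CL^\kappa,\qquad\int_J\int_{B_R\cap\Omega}|f_i|\le CL^\kappa\big(R^N+|J|R^{N-2}\big)
\end{equation}
for all intervals $J\subset(0,T)$ and all balls $B_R\subset\R^N$. This gives $M\le C(\log M)^\kappa$, and so bounds $M$.

Assume \eqref{induction} for all $j<i$, which is an empty assumption if $i=1$. Let $K=\sup_{Q_T}u_i$. By \eqref{T},
\begin{equation}\label{fplus}
f_i^+\le C_1K+CL^\kappa+g,\qquad g=\sum_{j<i}c_{ij}|f_j|\le CM^p .
\end{equation}
To bound $K$ we may assume $K\ge\max(1,4\|u_i^0\|_\infty)$. Lemma~\ref{lm:gauss}, with $\Lambda=d_iK^{m_i-1}$, gives
\[
\frac{3K}4\le\frac K4+CL^\kappa+\sup_{t,x}\int_0^t\!\!\int_\Omega\Gamma(t,x;s,y)\,g(s,y)\,dy\,ds .
\]
The times with $t-s\le M^{-p}$ contribute at most $C$ to the integral. The other times are covered by at most $CL$ slabs $\tau\le t-s\le2\tau$. On such a slab, cover $\R^N$ by a lattice of balls of radius $R=\sqrt{\Lambda\tau}$. By the Gaussian bound and \eqref{induction}, the slab contributes at most $CL^\kappa(1+\tau R^{-2})=CL^\kappa(1+\Lambda^{-1})$. Therefore
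\[
K\le CL^{\kappa+1}\big(1+K^{1-m_i}\big).
\]
This is the first bound in \eqref{induction}, with a larger $\kappa$.

By \eqref{fplus}, the second bound then holds for $f_i^+$. For $f_i^-$, use \eqref{mass} with a cut-off $\chi$ equal to $1$ on $B_R$ and supported in $B_{2R}$:
\[
\int_J\int_{B_R\cap\Omega}f_i^-\le\int_J\int_{B_{2R}\cap\Omega}f_i^++CKR^N+C\vp_i(K)|J|R^{N-2}.
\]
This completes the induction.
\end{proof}

\section{Non-existence beyond exponential growth}\label{sec:counter}

\begin{theorem}\label{th:counter}
Let $\Omega=(0,1)$, $m>3$ and $\sigma>\frac{m-1}{m-3}$. There is $h\ge0$, with arbitrarily small norm in $L^1((0,\infty)\times\Omega)$, such that the system
\begin{equation}\label{bad}
\p_tu-\p_x^2u^m=1-u\,e^{v^\sigma},\qquad\p_tv-\p_x^2v=h+u\,e^{v^\sigma},
\end{equation}
with zero initial and boundary values, has no weak solution on any interval $(0,T)$.
\end{theorem}

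System \eqref{bad} is triangular and satisfies (P) and (M). It satisfies \eqref{L1} by the proof of Theorem~\ref{th:weak}. Since $\frac{m-1}{m-3}\to1$ as $m\to\infty$, Theorem~\ref{th:main} fails if any $\sigma>1$ is allowed in (G).

The idea is to make $v$ large on thin sets which are almost invisible to the heat equation. A slowly diffusing density $u$ cannot avoid them and is absorbed there. This resembles the ``strange term'' of Cioranescu and Murat \cite{CM}, with holes created by the other equation.

\begin{proof}
Choose $\gamma>0$ and $\nu>1$ such that
\begin{equation}\label{param}
\nu<\frac{m-1}2,\qquad\sigma(\nu-1-\gamma)>\nu .
\end{equation}

\noindent$\bullet$ \emph{First step: the source.} For $\eps=2^{-k}$, let $n=\lceil\eps^{-\nu}\rceil$. Let $R$ be the power of $2$ in $(\eps^m/2,\eps^m]$, and let $\rho=2^{-n}R$. Divide $\Omega$ into \emph{cells} of length $R$. A cell is \emph{inner} if it does not touch $\p\Omega$. Bisect each cell $n$ times. The final intervals, of length $\rho$, are called \emph{leaves}.

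To each interval $J$ of these binary trees we attach a delay $\tau(J)$. It is $0$ for a cell. If $J'$ and $J''$ are the left and right halves of $J$, then
\[
\tau(J')=\tau(J),\qquad\tau(J'')=\tau(J)+|J''|^2 .
\]
Put $e(J)=\tau(J)+|J|^2/3$. Then $e(J'')=e(J)$ and $e(J')=e(J)-|J'|^2$. For a leaf $J$, let $B_J=(\tau(J),e(J))\times J$. All the boxes which descend from an interval $J$ lie in the time interval $(\tau(J),e(J))$.

Let $h_\eps$ be equal to $3\eps^{1+\gamma}\rho^{-2}$ on the boxes $B_J$ and on their time translates by $l\eps$, $0\le l<1/\eps$, and to $0$ elsewhere. Each box carries the mass $\eps^{1+\gamma}\rho$, so $\|h_\eps\|_{L^1}=\eps^\gamma$. We take
\[
h=\sum_{k\ge k_1}h_{2^{-k}},
\]
with $k_1$ as large as we wish.

Suppose that $(u,v)$ is a weak solution on $(0,T)$, with $T\le1$. We shall prove that $u\le4\eps$ on $(0,T-\eps)\times\Omega$ for every small $\eps=2^{-k}$. Then $u=0$, which contradicts the first equation. The constants below do not depend on $\eps$ or $l$.

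\medskip
\noindent$\bullet$ \emph{Second step: $v$ is large on most boxes.} By comparison, $v$ is at least the heat potential of $h_\eps$. Let $J$ be a leaf of an inner cell, and $(t,x)\in B_J$. Suppose that $J\subset J''$, where $J''$ is a right half of length $\ell$, with left sibling $J'$. The boxes which descend from $J'$ carry the mass $\eps^{1+\gamma}\ell$. Their points $(s,y)$ satisfy
\[
\tfrac23\ell^2\le t-s\le\tfrac43\ell^2,\qquad|x-y|\le2\ell,
\]
and $x,y$ are at distance at least $R\ge2\ell$ from $\p\Omega$. By domain monotonicity and scaling, the Dirichlet heat kernel between such points is at least $c/\ell$. So $J'$ contributes at least $c\,\eps^{1+\gamma}$ to $v(t,x)$. Different choices of $J''$ give disjoint intervals $J'$.

Call the leaf $J$ \emph{good} if it is reached by choosing the right half at least $n/4$ times. By Chebyshev's inequality, the other leaves fill at most a fraction $4/n$ of each cell. On a good box of an inner cell, and on its translates, $v\ge c\,\eps^{1+\gamma}n/4$. By \eqref{param}, for small $\eps$,
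\begin{equation}\label{rate}
e^{v^\sigma}\ge4^n\eps^{-4m}\qquad\text{on these boxes.}
\end{equation}

\noindent$\bullet$ \emph{Third step: little mass survives the boxes.} Assume that $u(l\eps)\le3\eps$ and $(l+1)\eps\le T$. Shift time so that $l=0$. Since the right-hand side of the first equation is at most $1$, we have $u(t)\le3\eps+t\le4\eps$ for $0\le t\le\eps$.

Put $\kappa=\eps^{(m-1)/2}$. For an interval $J$ inside an inner cell, and for $0\le t_1\le t_2\le\eps$ with $t_2-t_1\le|J|^2$, we claim that
\begin{equation}\label{leak}
\int_Ju(t_2)\le\int_Ju(t_1)+C\eps\kappa|J| .
\end{equation}
To see this, test the equation with a function $0\le\chi\le1$ which equals $1$ on $J$, vanishes at distance $\kappa|J|$ from $J$, and satisfies $\int|\chi''|\le C/(\kappa|J|)$. The mass outside $J$ costs at most $8\eps\kappa|J|$. The diffusion costs at most $C|J|^2\eps^m/(\kappa|J|)=C\eps\kappa|J|$. The source costs at most $3|J|^3\le3\eps^{2m}|J|$.

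Fix an inner cell $X$. For each good leaf $J\subset X$, choose $t_J\in[\tau(J),e(J)]$ such that $\int_Ju(t_J)\le3\rho^{-2}\int_{B_J}u$. Since $u\,e^{v^\sigma}\in L^1(Q_T)$, inequality \eqref{rate} gives
\[
\sum_{J\text{ good}}\int_Ju(t_J)\le C\rho^{-2}4^{-n}\eps^{4m}=CR^{-2}\eps^{4m}\le C\eps^mR .
\]
The other leaves contain, each at its time $e(J)$, a total mass of at most $16\eps R/n$.

Apply \eqref{leak} to each good leaf between $t_J$ and $e(J)$. Then climb the tree, applying \eqref{leak} to each left half $J'$ of an interval $J$ between $e(J')$ and $e(J)$. Each of these $n+1$ stages costs at most $C\eps\kappa R$ in total. Since $e(X)=R^2/3$ and $n\kappa\to0$ by \eqref{param}, we obtain
\begin{equation}\label{average}
\frac1R\int_Xu(R^2/3)\le C\eps\Big(n\kappa+\frac1n+\eps^{m-1}\Big)=o(\eps).
\end{equation}

\noindent$\bullet$ \emph{Fourth step: back to a pointwise bound.} Let $w$ solve $\p_tw-\p_x^2w^m=1$ for $R^2/3<t<\eps$, with initial value $u(R^2/3)$. Then $u\le w\le4\eps$. Apply Lemma~\ref{lm:gauss} with $K=4\eps$. At time $\eps$, the Gaussian has width of order $\eps^{m/2}$, which is much larger than $R$. By \eqref{average}, the inner cells contribute $o(\eps)$. The two boundary cells contribute at most $C\eps R\,\eps^{-m/2}=o(\eps)$. The source contributes at most $\eps$. Hence, at time $t=\eps$,
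\[
u\le w\le\frac K4+o(\eps)+\eps\le3\eps .
\]
Since $u(0)=0$, induction on $l$ gives $u\le4\eps$ up to time $T-\eps$. This ends the proof.
\end{proof}

\begin{remark}
We do not know whether the $L^1$ theorem holds for all exponents when $\sigma=1$, or whether a growth condition is needed when $2\le\max_im_i\le3$. The counterexample uses the source $h$, and we do not know whether one exists with $h_i=0$. For reversible reactions with large orders on both sides, we do not prove the estimate \eqref{L1}.
\end{remark}

\appendix

\section{Proof of the key estimate}\label{ap:key}

We prove Lemma~\ref{lm:key}. Estimates of time translates for degenerate equations go back to Alt and Luckhaus \cite{AL}. The backward equation in the third step is a device from the theory of parabolic capacity, see \cite{P83,PPP}. What matters here is that the constants do not depend on the size of the diffusivity.

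\medskip
\noindent$\bullet$ \emph{First step: the equation of a level set.} Fix a smooth non-decreasing $\beta$ with $\beta=0$ on $(-\infty,1/2]$ and $\beta=1$ on $[1,\infty)$. Let
\[
z=\beta(w/K),\qquad\Lambda=\vp(K)/K=dK^{m-1}.
\]
By the chain rule, $\p_tz=\dv G+\mu$ in $\mathcal D'(\R^{1+N})$. Here $G=K^{-1}\beta'(w/K)\nabla\vp(w)$, and $\mu$ is the measure
\[
\mu=K^{-1}\beta'(w/K)F-K^{-2}\beta''(w/K)\,\nabla w\cdot\nabla\vp(w)+z(0^+)\,\delta_{\{t=0\}}-z(T^-)\,\delta_{\{t=T\}} .
\]
No term appears on $\p\Omega$, because $\beta'(w/K)\in L^2(0,T;H^1_0(\Omega))$.

On $\{K/2<w<K\}$ the ratio $\vp'(w)/\Lambda$ lies between two positive constants which depend only on $m$. Also $\int_\Omega z(t)\le2\cM/K$ for all $t$. So \eqref{level} gives
\begin{equation}\label{zbounds}
\|z\|^2+\Lambda\|\nabla z\|^2+\Lambda^{-1}\|G\|^2+|\mu|(\R^{1+N})\le C\,\frac{\cM}K .
\end{equation}
Convolution with a mollifier preserves the equation, the bounds \eqref{zbounds} and the inequalities $0\le z\le1$. In the computations below we may therefore take $z$, $G$, $\mu$ smooth and compactly supported, and pass to weak limits at the end.

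\medskip
\noindent$\bullet$ \emph{Second step: proof of (i).} For $s>0$, since $|\delta_sz|\le1$,
\[
\|\delta_sz\|^2=\int_0^s\!\!\int_{\R^{1+N}}\delta_sz(t,x)\,\p_tz(t+s',x)\,dt\,dx\,ds'\le s\Big(2\|\nabla z\|\,\|G\|+|\mu|(\R^{1+N})\Big)\le C\,\frac{\cM}K\,s .
\]
The factors $\Lambda$ have cancelled. Now let
\[
\Psi(r)=\frac1{c_\beta}\int_0^{2K}\beta(r/K')\,dK',\qquad c_\beta=\int_0^\infty\beta(y)\,\frac{dy}{y^2}.
\]
The function $\Psi$ is non-decreasing and equals $r^+$ for $r\le K$. Hence $\min(w^+,K)=\min(\Psi(w),K)$. By Minkowski's inequality,
\[
\|\delta_s\min(w^+,K)\|\le\|\delta_s\Psi(w)\|\le C\int_0^{2K}\sqrt{\cM s/K'}\,dK'\le C\sqrt{K\cM s}.
\]

\noindent$\bullet$ \emph{Third step: proof of (ii).} Let $A=1-\Lambda\Delta$, with symbol $a=1+\Lambda|\xi|^2$. Using the Fourier transform in $(t,x)$, set
\[
\mathcal E(y)=\int(|\tau|+a)\,|\hat y|^2\,d\tau\,d\xi=\tfrac1\pi[y]^2+\|y\|^2+\Lambda\|\nabla y\|^2 .
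\]
The second expression shows that $\mathcal E(|y|)\le\mathcal E(y)$. The operators $(\pm\p_t+A)^{-1}$ are convolutions with non-negative kernels. Since $(|\tau|+a)/(\tau^2+a^2)\le2/a$, they satisfy
\begin{equation}\label{fourier}
\mathcal E\big((\pm\p_t+A)^{-1}\Phi\big)\le2\int a^{-1}|\hat\Phi|^2 .
\end{equation}
Define
\[
z_1=(\p_t+A)^{-1}(\dv G+Az),\qquad z_2=(\p_t+A)^{-1}|\mu|\ge0 .
\]
Then $z\le z_1+z_2$. By \eqref{zbounds} and \eqref{fourier}, $\mathcal E(z_1)\le C\cM/K$.

Let $q=\min(z_2,1)$. As the minimum of two supersolutions, it satisfies $(\p_t+A)q\ge0$. Testing the equation of $z_2$ with $q$ gives
\[
\|q\|^2+\Lambda\|\nabla q\|^2\le|\mu|(\R^{1+N})\le C\cM/K .
\]
Now let $q^*=(-\p_t+A)^{-1}(2Aq)$. By \eqref{fourier}, $\mathcal E(q^*)\le8\int a|\hat q|^2\le C\cM/K$. Moreover
\[
(-\p_t+A)(q^*-q)=(\p_t+A)q\ge0,
\]
so $q^*\ge q$. The function $y=|z_1|+q^*$ therefore satisfies $\mathcal E(y)\le C\cM/K$ and
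\[
y\ge|z_1|+\min(z_2,1)\ge\min(z_1+z_2,1)\ge z .
\]
Since $z=1$ on $\{w\ge K\}$ and $\Lambda K=dK^m$, this proves (ii). \qed

\section{Two auxiliary lemmas}\label{ap:aux}

The first lemma is a form of the duality between Besov spaces.

\begin{lemma}\label{lm:pair}
If $\Theta,\eta,\p_t\eta\in L^2(\R^{1+N})$, then
\[
\Big|\int\Theta\,\p_t\eta\Big|\le\int_0^\infty\|\delta_s\Theta\|\,\|\delta_s\eta\|\,\frac{ds}{s^2}.
\]
\end{lemma}

\begin{proof}
The continuous function $P(s)=s^{-1}\int\Theta\,\delta_s\eta$ tends to $\int\Theta\,\p_t\eta$ as $s\to0$, and to $0$ as $s\to\infty$. Frullani's formula gives
\[
\log2\int\Theta\,\p_t\eta=\int_0^\infty\big(P(s)-P(2s)\big)\frac{ds}s .
\]
Since $\delta_{2s}=2\delta_s+\delta_s\delta_s$, we have $P(2s)-P(s)=\frac1{2s}\int\delta_{-s}\Theta\,\delta_s\eta$. We conclude with the Cauchy--Schwarz inequality and $2\log2>1$.
\end{proof}

The second lemma says that, near its maximum, a solution obeys the Gaussian bounds of a linear equation.

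\begin{lemma}\label{lm:gauss}
Let $w=\cS(w^0,F)$ have bounded data, and assume $0\le w\le K$ in $Q_T$. Set $\Lambda=\vp(K)/K$. Then, for all $t\in(0,T]$ and a.e.\ $x\in\Omega$,
\[
w(t,x)\le\frac K4+\int_\Omega\Gamma(t,x;0,y)\Big(w^0(y)-\frac K4\Big)^+dy+\int_0^t\!\!\int_\Omega\Gamma(t,x;s,y)F^+(s,y)\,dy\,ds .
\]
The kernel $\Gamma$ satisfies $\int_{\R^N}\Gamma\,dy=1$ and, with constants depending only on $N$ and $m$,
\[
0\le\Gamma(t,x;s,y)\le\frac C{(\Lambda(t-s))^{N/2}}\exp\Big(-\frac{c\,|x-y|^2}{\Lambda(t-s)}\Big).
\]
\end{lemma}

\begin{proof}
Extend $w$ and $F$ by zero outside $\Omega$. Let $z=(w-K/4)^+$ and $a=\vp'(\max(w,K/4))$. By the chain rule, $z\in L^2(0,T;H^1(\R^N))$ is a weak subsolution of
\[
\p_tz-\dv(a\nabla z)=F^+\qquad\text{in }(0,T)\times\R^N .
\]
The ratio $a/\Lambda$ lies between two positive constants which depend only on $m$. Let $\Gamma$ be the fundamental solution of this linear equation. The bound on $w$ follows from the maximum principle. The bound on $\Gamma$ is Aronson's estimate \cite{Aro}, after rescaling time by $\Lambda$.
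\end{proof}

\end{document}
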